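\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\def\A{\mathcal{A}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title[Augmentations and rulings: a short proof]{A Short Proof of the Correspondence between Augmentations and Rulings in $\#^k(S^1\times S^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leverson proved that the Chekanov--Eliashberg algebra of a Legendrian link in $\#^k(S^1\times S^2)$ has an augmentation to a given field exactly when the front has a normal ruling, and that even graded augmentations send $t_1\cdots t_s$ to $(-1)^s$. We prove both statements from the definitions by moving a vertical line once across an arbitrary front. One conjugation formula describes the differential, and one step of Gaussian elimination gives both implications and the sign.
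\end{abstract}
\maketitle

\section{Introduction}

Two of the basic invariants of a Legendrian link in $\R^3$ are defined in very different ways. The differential graded algebra (DGA) of Chekanov \cite{Ch} and Eliashberg \cite{El}, given integer coefficients by Etnyre, Ng, and Sabloff \cite{ENS}, counts polygons in the Lagrangian projection. The normal rulings of Fuchs \cite{Fu} and Chekanov--Pushkar \cite{CP} pair up the strands of the front. By work of Fuchs \cite{Fu}, Fuchs--Ishkhanov \cite{FI}, and Sabloff \cite{Sa}, the DGA of a knot has an augmentation to $\Z/2$ precisely when its front has a normal ruling. Leverson \cite{L1} and Henry--Rutherford \cite{HR} replaced $\Z/2$ by any field. For the DGA that Ekholm and Ng \cite{EN} attach to a link in $\#^k(S^1\times S^2)$, Leverson then obtained the following.

\begin{thm}[\cite{L2}]\label{thm:main}
Let $k\geq0$, let $\Lambda\subset\#^k(S^1\times S^2)$ be a Legendrian link with $s$ components, and let $F$ be a field. The DGA $(\A(\Lambda),\partial)$ over $\Z[t_1^{\pm1},\ldots,t_s^{\pm1}]$ admits a $\rho$-graded augmentation to $F$ if and only if the front of $\Lambda$ admits a $\rho$-graded normal ruling. For even $\rho$, every $\rho$-graded augmentation $\epsilon$ satisfies $\epsilon(t_1\cdots t_s)=(-1)^s$.
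\end{thm}

The case $k=0$ is that of links in $\R^3$. The proof in \cite{L2} relies on this case through a satellite construction. That case in turn follows \cite{L1}: the front is put in plat position, dips are inserted between its crossings, and the augmentation is followed through a table of signed local configurations.

The purpose of this article is to give a short, self-contained proof of Theorem~\ref{thm:main}. It applies to any generic front and to all $k$ at once, and it uses no dips, satellites, or invariance theorems. There are two main steps.
\begin{itemize}
\item We record the half-disks on \emph{both} sides of a vertical line in a single matrix. The equation $\epsilon(\partial q)=0$ then says that this matrix is conjugated as the line passes $q$ (Lemma~\ref{lem:conj}). The formula is the same whether $q$ comes from a crossing, a cusp, or a $1$-handle.
\item We carry along a basis in which the matrix has normal form. At a crossing, one elimination repairs this basis (Lemma~\ref{lem:step}). It shows that switches are normal, that every normal switch of degree zero can be realized, and that each switch changes the sign of a torsion.
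\end{itemize}

Much of the framework comes from earlier work. Complexes on vertical lines, and the half-disks defining them, appear in \cite{He,Si,HR,NRSSZ}, and the crossing matrices are those of K\'alm\'an \cite{K1}. The normal form is Barannikov's \cite{Ba}. It was used to extract rulings by Chekanov--Pushkar \cite{CP} and, from augmentations, by Lavrov--Rutherford \cite{LR}. The closest arguments are those of Henry--Rutherford \cite{HR} for links in $\R^3$ and Su \cite{Su} for tangles, who obtain the equivalence from a finer result, a decomposition of the augmentation variety. Extensions to Legendrian graphs are in \cite{ABK,ABS}. Our torsion is the alternating product of the Bruhat numbers of Pushkar and Tyomkin \cite{PT}, who also study these numbers in families, and Leverson's proof of the sign follows a similar product through the dips. What we add is the two-sided formula, which treats the handles directly, and the reduction of all three assertions to one local computation. We prove every fact that we use.

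\subsection{Outline of the article}
Definitions and conventions are collected in \S\ref{sec:background}. The two steps above occupy \S\ref{sec:complexes}. We pass from an augmentation to a ruling and compute $\epsilon(t_1\cdots t_s)$ in \S\ref{sec:augToRuling}, and we prove the converse implication in \S\ref{sec:rulingToAug}.

\section{Background Material}\label{sec:background}

\subsection{Legendrian links in $\#^k(S^1\times S^2)$}
We present the oriented link $\Lambda$ by a front in Gompf standard form \cite{Go}. This is a tangle front over $0\leq x\leq A$ whose ends on each side form $k$ consecutive groups, one for each $1$-handle. The handle joins the $i$-th strand of its group at $x=A$ to the $i$-th strand at $x=0$, and we call $i$ the {\bf label} of that strand. Crossings and cusps have distinct $x$-coordinates. On a vertical line, strands are numbered from the top.

Set $\eta_i=1$ if strand $i$ is oriented to the right and $\eta_i=-1$ otherwise. Fix $\rho\geq0$ dividing twice the rotation number of each component, and fix a Maslov potential $m$, which we read in $\Z/\rho$. It is constant along strands and through handles, and at a cusp it is larger by $1$ on the upper strand. As in \cite{EN,L2}, the potential is even on rightward strands and odd on leftward ones before reduction modulo $\rho$. In particular,
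\begin{equation}\label{eq:parity}
\eta_i=(-1)^{m(i)}\quad\text{when $\rho$ is even.}
\end{equation}

The {\bf resolution} of the front \cite{Ng,EN} is the following diagram. A left cusp becomes a smooth {\bf left cap}. A right cusp becomes a {\bf loop}, that is, a crossing followed at once by a smooth {\bf right cap}. At the far right, the strands of each handle perform a {\bf half twist}, in which the strands labeled $i<j$ cross exactly once, at $b_{ij}$. At every crossing the overstrand is the one that descends from left to right.

\subsection{Definition of the DGA and augmentations}
We recall the DGA of \cite{EN}, computed from the resolution. Each component carries a base point with an invertible variable $t_i$, and $\partial t_i=0$. The generators are the crossings $q$ of the resolution, of degree $m(\text{over})-m(\text{under})$, together with generators $c^p_{ij}$ of degree $2p-1+m(i)-m(j)$ for each handle. Here $p\geq0$, the indices are labels in that handle, and $c^0_{ij}=0$ unless $i<j$. We have
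\[
\partial c^p_{ij}=\delta_{p1}\delta_{ij}+\sum_{r=0}^p\sum_{n}\eta_i\eta_n\,c^r_{in}c^{p-r}_{nj}.
\]

At a crossing, the left and right quadrants are {\bf positive} and the top and bottom quadrants are {\bf negative}. A {\bf disk} is an immersed polygon with boundary on the resolution and convex corners, exactly one of which is positive. It may not pass through a handle. It may, however, have sides on $x=0$ or $x=A$ joining strands labeled $i<j$ of one handle, and such a side counts as a negative corner $c^0_{ij}$. Corners have the following signs.
\[
\begin{array}{c|c|c|c}
\text{left or top quadrant}&\text{right or bottom quadrant}&c^0_{ij}\text{ at }x=0&c^0_{ij}\text{ at }x=A\\ \hline
1&-\eta_{\text{over}}\eta_{\text{under}}&1&\eta_i\eta_j
\end{array}
\]
The {\bf weight} of a disk is the product of the signs of its corners, its negative corners in counterclockwise order, and a factor $t_i$ or $t_i^{-1}$ whenever the boundary passes a base point with or against the orientation of $\Lambda$. Then $\partial q$ is the total weight of the disks with positive corner at $q$. (Putting the minus signs on the other side of the understrand of $q$ replaces $q$ by $-q$, and some authors invert all the $t_i$. Neither choice affects Theorem~\ref{thm:main}.)

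A unital ring map $\epsilon:\A(\Lambda)\to F$ is {\bf $\rho$-graded} if it vanishes on generators whose degree is nonzero in $\Z/\rho$. It is an {\bf augmentation} if $\epsilon\circ\partial=0$; it suffices to check this on generators, as both terms of the Leibniz rule then vanish. For each handle, form the matrices $K^p=(\eta_i\,\epsilon(c^p_{ij}))$. The equations $\epsilon(\partial c^p_{ij})=0$ become
\begin{equation}\label{eq:internal}
\delta_{p1}I+\sum_{r=0}^pK^rK^{p-r}=0\qquad(p\geq0).
\end{equation}

\subsection{Normal rulings}
\begin{defn}[\cite{LR,L2}]\label{defn:ruling}
A {\bf normal ruling} assigns a fixed-point-free involution $\sigma$ of the strands to each vertical line missing the crossings and cusps of the front. It is locally constant and satisfies the following.
\begin{enumerate}
\item The two strands of a cusp are paired, and the other pairs continue past the cusp.
\item If strands $\ell,\ell+1$ cross, and $\sigma,\sigma'$ are the involutions before and after, then $\sigma(\ell)\neq\ell+1$. Either $\sigma'$ is the conjugate of $\sigma$ by $(\ell\ \ \ell+1)$, or $\sigma'=\sigma$. The latter case is a {\bf switch}, and requires
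\begin{equation}\label{eq:normal}
\sigma(\ell+1)<\sigma(\ell)<\ell,\quad\text{or}\quad
\sigma(\ell)<\ell<\ell+1<\sigma(\ell+1),\quad\text{or}\quad
\ell+1<\sigma(\ell+1)<\sigma(\ell).
\end{equation}
\item The involutions at $x=0$ and $x=A$ agree, and they preserve the group of strands of each handle.
\end{enumerate}
The ruling is {\bf $\rho$-graded} if $m(i)=m(\sigma(i))+1$ in $\Z/\rho$ whenever $i<\sigma(i)$.
\end{defn}

\begin{rmk}
This is the grading condition of \cite{LR}. It forces each switch to have degree $0$ in $\Z/\rho$. The 2015 arXiv version of \cite{L2} states only this consequence. The two conditions agree for $k=0$, but for $k>0$ the theorem must be read with the one above. For instance, two horizontal strands of potential $0$ through one handle can be paired with no switches. For $\rho=0$, however, $\epsilon(c^0_{12})=0$, so $\epsilon(\partial c^1_{11})=1$ and there is no augmentation.
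\end{rmk}

\subsection{Changing base points}
The definition of $\partial$ makes sense with several base points on a component, each with its own variable. The next fact is standard; compare \cite{NR}.

\begin{lem}\label{lem:base}
Take two systems of base points, each meeting every component. A $\rho$-graded augmentation $\epsilon$ for the first gives one for the second, with the same product of base point values on each component.
\end{lem}

\begin{proof}
Give the new base points any values with the required products. There is then a function $g$ from $\Lambda$ to $F^\times$, locally constant away from the base points, such that along any path the old base point factor is $g(\text{end})/g(\text{start})$ times the new one. For a crossing $q$, let $q^+,q^-\in\Lambda$ be its points on the overstrand and understrand. For $q=c^p_{ij}$, take points on strands $i$ and $j$ in the handle. Set $\epsilon'(q)=\epsilon(q)g(q^+)/g(q^-)$.

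The boundary of a disk for $\partial q$ runs from $q^+$ to $q^-$, jumping from $b^+$ to $b^-$ at each negative corner $b$. The factors therefore telescope to give $\epsilon'(\partial' q)=\epsilon(\partial q)g(q^+)/g(q^-)=0$, where $\partial'$ is the new differential. All the $K^p$ of a handle are conjugated by one diagonal matrix, so \eqref{eq:internal} still holds.
\end{proof}

From now on, base points lie outside the loops and to the left of the half twists.

\section{Complexes on Vertical Lines}\label{sec:complexes}

In this section $\epsilon$ is a $\rho$-graded ring map, not necessarily an augmentation. We write $E_{ij}$ for the matrix units.

\subsection{Half-disks}
Let $L$ be a generic vertical line in the resolution. A {\bf half-disk} on $L$ is defined like a disk, except that in place of the positive corner it has one side on $L$, and it meets $L$ nowhere else. It has {\bf type} $(i,j)$ if its counterclockwise boundary leaves $L$ along strand $i$ and returns along strand $j$. So it lies to the left of $L$ if $i<j$, and to the right if $i>j$.

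Vertical lines cut the domain of a disk or half-disk $\Delta$ into arcs, its {\bf slices}. Follow them from left to right. Since $\Delta$ is immersed with convex corners, a slice can begin or end only at a vertical side, at a positive corner, or on the inside of a cap. A slice can split only on the outside of a left cap, and two slices can merge only on the outside of a right cap. Each interior slice separates $\Delta$, so the slices are parametrized by a tree.

\begin{lem}\label{lem:shape}
If a slice of $\Delta$ ends inside a right cap or at $x=A$, then $\Delta$ is a strip, with no splits or merges, contained in that loop or half twist. It lies to the right of its positive corner or of $L$. Otherwise no slice splits, and $\Delta$ lies to the left of its positive corner or of $L$.
\end{lem}

\begin{proof}
In the first case, follow the slice to the left. It cannot leave a loop, because its endpoints collide at the crossing. In a half twist, the upper endpoint starts on the strand with the larger label. At a negative corner, either the upper endpoint moves to a larger label or the lower endpoint moves to a smaller one. So the upper label remains the larger, which is impossible to the left of the half twist. Thus the slice reaches a positive corner or $L$ without meeting another cap, and it sweeps out all of $\Delta$.

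In the second case, a slice can end only at the positive corner or on $L$. In a tree, a split would lead to two different ends.
\end{proof}

Let $C_{ij}$ be $\epsilon$ of the total weight of the half-disks of type $(i,j)$ on $L$. The recursions below show that there are finitely many. Define $M=M(L)$ by
\[
M_{ij}=\eta_{\min(i,j)}\,C_{ij},\qquad M_{ii}=0.
\]

\begin{lem}\label{lem:conj}
Let $q$ be any crossing of the resolution, between strands $\ell$ and $\ell+1$, and put $a=\epsilon(q)$. Let $M$ and $M'$ be the matrices just before and after $q$, and let $P$ be the identity matrix with the block $\left(\begin{smallmatrix}0&1\\1&-a\end{smallmatrix}\right)$ in positions $\ell,\ell+1$. With $\eta_\ell$ taken before $q$,
\[
M'=PMP^{-1}-\eta_\ell\,\epsilon(\partial q)\,E_{\ell+1,\ell}.
\]
\end{lem}

\begin{proof}
Put $\theta=-\eta_\ell\eta_{\ell+1}$. By Lemma~\ref{lem:shape}, a half-disk on either line that extends past $q$ does so in a single strip. An edge of the strip that meets $q$ either goes straight or turns a negative corner. So for $i<\ell$ and $j>\ell+1$,
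\begin{align*}
C'_{i,\ell+1}&=C_{i\ell},& C'_{i\ell}&=C_{i,\ell+1}+aC_{i\ell},&
C'_{\ell j}&=C_{\ell+1,j},& C'_{\ell+1,j}&=C_{\ell j}+\theta aC_{\ell+1,j},\\
C_{\ell+1,i}&=C'_{\ell i},& C_{\ell i}&=C'_{\ell+1,i}+aC'_{\ell i},&
C_{j\ell}&=C'_{j,\ell+1},& C_{j,\ell+1}&=C'_{j\ell}+\theta aC'_{j,\ell+1}.
\end{align*}
Entries involving neither $\ell$ nor $\ell+1$ do not change. Since the crossing exchanges $\eta_\ell$ and $\eta_{\ell+1}$, we get for every $n\neq\ell,\ell+1$
\[
M'_{n,\ell+1}=M_{n\ell},\quad M'_{n\ell}=M_{n,\ell+1}+aM_{n\ell},\quad
M'_{\ell n}=M_{\ell+1,n},\quad M'_{\ell+1,n}=M_{\ell n}-aM_{\ell+1,n}.
\]
This is the claim outside the $2\times2$ block.

Inside the block, $M_{\ell+1,\ell}=M'_{\ell,\ell+1}=0$, since such half-disks would need a positive corner at $q$. Hence the blocks of $PMP^{-1}$ and $M'$ vanish except in position $(\ell+1,\ell)$, where their entries are $M_{\ell,\ell+1}$ and $M'_{\ell+1,\ell}$. By Lemma~\ref{lem:shape}, cutting off the positive corner identifies the disks for $\partial q$ with the half-disks counted by these two entries. Therefore
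\[
\epsilon(\partial q)=C_{\ell,\ell+1}+\theta C'_{\ell+1,\ell}=\eta_\ell\,(M_{\ell,\ell+1}-M'_{\ell+1,\ell}).\qedhere
\]
\end{proof}

\subsection{The augmentation equations}
Choose lines $L_0,\ldots,L_*$ from left to right, missing the loops, with $L_0$ near $x=0$ and $L_*$ just before the half twists. Arrange that consecutive lines are separated by one base point, cusp, or crossing of the front. By Lemma~\ref{lem:shape}, the matrix $M$ of each of these lines is strictly upper triangular, and it depends only on the values of $\epsilon$ to the left of the line.

Let $V$ be the $\Z/\rho$-graded vector space with a basis vector $e_i$ of degree $m(i)$ for each strand, and set $de_i=\sum_jM_{ij}e_j$. The half-disks on $L_0$ are rectangles, so $M(L_0)$ is the direct sum of the matrices $K^0$ of the handles.

\begin{prop}\label{prop:local}
The spaces $(V,d)$ and $(V',d)$ of consecutive lines are related as follows. Basis vectors that are not mentioned are retained. At a cusp, $\eta$ is the sign of its upper strand in the front. In (3) and (4), $u=e_\ell-\epsilon(q)e_{\ell+1}$.
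\begin{enumerate}
\item At a base point of value $w$ on strand $\ell$, $V'=V$ and $e'_\ell=w^{-\eta_\ell}e_\ell$.
\item At a left cusp, $V'=V\oplus\langle e'_\ell,e'_{\ell+1}\rangle$, with $de'_\ell=\eta e'_{\ell+1}$ and $de'_{\ell+1}=0$.
\item At a crossing $q$ of strands $\ell,\ell+1$, we have $\epsilon(\partial q)=0$ if and only if $M_{\ell,\ell+1}=0$. In that case $V'=V$, with $e'_\ell=e_{\ell+1}$ and $e'_{\ell+1}=u$.
\item At a right cusp $q$ of strands $\ell,\ell+1$, we have $\epsilon(\partial q)=0$ if and only if $M_{\ell,\ell+1}=-\eta$. In that case, if $d^2=0$ on $V$, then $V'=V/\langle u,du\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
A base point multiplies row $\ell$ by $w^{-\eta_\ell}$ and column $\ell$ by $w^{\eta_\ell}$, which is (1). As slices do not split, the only new half-disk after a left cap is the inside of the cap, which is (2). Part (3) is Lemma~\ref{lem:conj} with $M'_{\ell+1,\ell}=0$.

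For (4), let $M^\circ$ be the matrix of a line through the loop. The only half-disk to its right is the inside of the cap, so $M^\circ_{\ell+1,\ell}=-\eta$. Lemma~\ref{lem:conj} gives the stated criterion. When it holds, $M^\circ$ is the matrix of $d$ in the basis with $e^\circ_\ell=e_{\ell+1}$ and $e^\circ_{\ell+1}=u$. A half-disk beyond the cap either extends an old one or merges two of types $(i,\ell)$ and $(\ell+1,j)$. Keeping the old numbering,
\[
M'_{ij}=M^\circ_{ij}+\eta M^\circ_{i\ell}M^\circ_{\ell+1,j}\qquad(i,j\neq\ell,\ell+1).
\]
This is the matrix of $d$ on the quotient, where $e^\circ_{\ell+1}=0$ and $e^\circ_\ell=\eta\sum_{j>\ell+1}M^\circ_{\ell+1,j}e_j$.
\end{proof}

Call a matrix $U$ {\bf graded unitriangular} if it is upper triangular with diagonal entries $1$, and $U_{ij}=0$ unless $m(i)=m(j)$.

\begin{prop}\label{prop:twist}
Fix a handle $h$, and let $M_h$ be its diagonal block in $M(L_*)$. Let $U$ be the product of the matrices $I-\epsilon(b_{ij})E_{ij}$ over its half twist, with later crossings on the left. Then all the $\epsilon(\partial b_{ij})$ vanish if and only if
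\[
UM_hU^{-1}=K^0.
\]
The matrix $U$ is graded unitriangular, and every such matrix arises from a $\rho$-graded choice of the $\epsilon(b_{ij})$.
\end{prop}

\begin{proof}
Index the block by labels all along the half twist. By Lemma~\ref{lem:conj}, passing $b_{ij}$ conjugates the block by $I-\epsilon(b_{ij})E_{ij}$ and adds $\pm\epsilon(\partial b_{ij})E_{ij}$. So it stays strictly upper triangular. Near $x=A$, its $(i,j)$ entry for $i<j$ comes from a single rectangle of weight $\eta_i\eta_jc^0_{ij}$, whose upper strand is $j$. The block there is thus $K^0$, and
\[
K^0-UM_hU^{-1}=\sum_{i<j}\pm\epsilon(\partial b_{ij})\,Q_{(ij)}E_{ij}Q_{(ij)}^{-1}
\]
for some upper unitriangular matrices $Q_{(ij)}$. Each conjugate on the right is $E_{ij}$ plus entries farther from the diagonal, so these conjugates are linearly independent. This proves the criterion.

The entry $U_{ij}$ is $-\epsilon(b_{ij})$ plus a signed sum of products $\epsilon(b_{ii_1})\cdots\epsilon(b_{i_rj})$ with $i<i_1<\cdots<i_r<j$. If $m(i)\neq m(j)$, each product has a factor of nonzero degree. So $U$ is graded, and for a prescribed graded unitriangular $U$ we can solve for graded values $\epsilon(b_{ij})$ by induction on $j-i$.
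\end{proof}

\subsection{Normal bases}
The {\bf lead} of a nonzero vector is the least $i$ for which its $e_i$-coefficient is nonzero.

\begin{defn}
A {\bf normal basis} of $(V,d)$ consists of homogeneous vectors $v_i$ of lead $i$, one for each strand, and a fixed-point-free involution $\sigma$, such that
\[
dv_i=v_{\sigma(i)},\qquad dv_{\sigma(i)}=0,\qquad m(i)=m(\sigma(i))+1\qquad\text{whenever }i<\sigma(i).
\]
Write $\lambda_i$ for the leading coefficient of $v_i$. For even $\rho$, the {\bf torsion} is $\tau=\prod_i\lambda_i^{\eta_i}$.
\end{defn}

All statements about $\tau$ assume that $\rho$ is even. Reading off the $e_{\ell+1}$-coefficient of $dv_\ell$ gives
\begin{equation}\label{eq:adjacent}
M_{\ell,\ell+1}=\lambda_{\ell+1}/\lambda_\ell\ \text{ if }\sigma(\ell)=\ell+1,\qquad M_{\ell,\ell+1}=0\ \text{ otherwise.}
\end{equation}

\begin{lem}[\cite{Ba,PT}]\label{lem:bar}
Suppose $d$ is strictly upper triangular of degree $-1$ and $\ker d=\operatorname{im}d$. Then a normal basis exists, and $\sigma$ and $\tau$ do not depend on its choice.
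\end{lem}

\begin{proof}
The set $Z$ of leads of cycles has $\dim\ker d=\frac12\dim V$ elements. For $i\notin Z$, choose a homogeneous $v_i$ of lead $i$ for which the lead $\sigma(i)$ of $dv_i$ is largest. Then $i<\sigma(i)\in Z$. If $\sigma(i)=\sigma(j)$ with $i<j$, then $v_i$ and $v_j$ have the same degree, and subtracting a multiple of $v_j$ from $v_i$ would increase $\sigma(i)$. So $\sigma$ is a bijection onto $Z$. Extend it to an involution and put $v_{\sigma(i)}=dv_i$.

Let $(v',\sigma')$ be another normal basis, and write $v'_i=cv_i+\sum_{j>i}c_jv_j$ with $c\neq0$. If $i<\sigma(i)$, then $v_{\sigma(i)}$ has coefficient $c$ in $dv'_i$, so $i<\sigma'(i)\leq\sigma(i)$. By symmetry $\sigma'=\sigma$, and then $\lambda'_{\sigma(i)}/\lambda_{\sigma(i)}=c=\lambda'_i/\lambda_i$. Paired strands have opposite signs $\eta$ by \eqref{eq:parity}, so $\tau'=\tau$.
\end{proof}

\begin{lem}\label{lem:step}
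In Proposition~\ref{prop:local}, suppose that $V$ has a normal basis and that $\epsilon(\partial q)=0$ in cases (3) and (4). Then $V'$ has a normal basis, with the following involution and torsion.
\begin{enumerate}
\item At a base point, $\sigma'=\sigma$ and $\tau'=w\tau$.
\item At a left cusp, $\sigma'$ adds the cusp pair to $\sigma$, and $\tau'=\eta\tau$.
\item At a crossing, $\sigma(\ell)\neq\ell+1$. Define $a_0$ by $v_\ell=\lambda_\ell(e_\ell-a_0e_{\ell+1})+\cdots$. If $\epsilon(q)\neq a_0$ and \eqref{eq:normal} holds, then $\sigma'=\sigma$ and $\tau'=-\tau$. Otherwise $\sigma'$ is the conjugate of $\sigma$ by $(\ell\ \ \ell+1)$, and $\tau'=\tau$.
\item At a right cusp, $\sigma(\ell)=\ell+1$, the involution $\sigma'$ omits this pair, and $\tau'=-\eta\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), keep the $v_i$. In (2), adjoin $e'_\ell$ and $\eta e'_{\ell+1}$. In (4), equation \eqref{eq:adjacent} gives $\sigma(\ell)=\ell+1$ and $\lambda_{\ell+1}/\lambda_\ell=-\eta$. The homogeneous vectors $u$ and $du$ have leads $\ell$ and $\ell+1$, so in the quotient $e_\ell$ and $e_{\ell+1}$ are combinations of later basis vectors. The remaining $v_i$ therefore keep their leading terms and form a normal basis.

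In (3), equation \eqref{eq:adjacent} gives $\sigma(\ell)\neq\ell+1$. Put $z=\epsilon(q)-a_0$. Up to later basis vectors,
\[
v_\ell=\lambda_\ell(ze'_\ell+e'_{\ell+1}),\qquad v_{\ell+1}=\lambda_{\ell+1}e'_\ell.
\]
If $z=0$, exchange $v_\ell$ and $v_{\ell+1}$. This conjugates $\sigma$. It preserves $\tau$, because $\eta_\ell$ and $\eta_{\ell+1}$ are exchanged as well.

If $z\neq0$, the two vectors have the same degree and the same new lead $\ell$. Name their indices $\alpha,\beta$ as follows. If exactly one of the two vectors is a cycle, let it be $v_\beta$. Otherwise require $\sigma(\alpha)<\sigma(\beta)$. Condition \eqref{eq:normal} says precisely that $\alpha=\ell+1$.

Replace $v_\alpha$ by $v_\alpha-cv_\beta$, with $c$ chosen to cancel its $e'_\ell$-term. If both or neither of the two vectors are cycles, also replace $v_{\sigma(\alpha)}$ by $v_{\sigma(\alpha)}-cv_{\sigma(\beta)}$, which does not change its leading term. The vectors remain homogeneous, and the formulas for $d$ still hold. Now $v_\beta$ has lead $\ell$ and $v_\alpha$ has lead $\ell+1$.

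If $\alpha=\ell$, both vectors have their original leading coefficients, and we exchange them as before. If $\alpha=\ell+1$, the basis is already normal, so $\sigma'=\sigma$. Here $\lambda'_\ell=z\lambda_\ell$ and $\lambda'_{\ell+1}=-z^{-1}\lambda_{\ell+1}$. As $\eta_\ell=\eta_{\ell+1}$ by \eqref{eq:parity}, we get $\tau'=-\tau$.
\end{proof}

\section{Augmentation to Ruling}\label{sec:augToRuling}

Let $\epsilon$ be a $\rho$-graded augmentation. For each handle, $K^0$ has degree $-1$, and \eqref{eq:internal} gives $(K^0)^2=0$ and $K^0K^1+K^1K^0=-I$. So $K^0$ defines an acyclic complex, which has a normal basis by Lemma~\ref{lem:bar}. The union of these bases is a normal basis on $L_0$, with involution $\sigma_0$ and torsion $\tau_0$.

Lemma~\ref{lem:step} carries this basis from line to line, ending with $\sigma_*$ and $\tau_*$ on $L_*$. The involutions obtained satisfy the grading condition and conditions (1) and (2) of Definition~\ref{defn:ruling}. It remains to check (3).

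On $L_*$, let $W_h$ be the subcomplex spanned by the $e_i$ belonging to handles $h,\ldots,k$, numbered from the top, and put $W_{k+1}=0$. The complex $W_h/W_{h+1}$ has matrix $M_h$, so it is acyclic by Proposition~\ref{prop:twist}. Hence each $W_h$ is acyclic. It is also spanned by the corresponding $v_i$. If one of these were paired with a strand of an earlier handle, it would be a cycle that does not bound in $W_h$. Thus $\sigma_*$ preserves each handle, and the $v_i$ of handle $h$ project to a normal basis of $W_h/W_{h+1}$.

The graded unitriangular change of basis $U$ turns $M_h$ into $K^0$ and preserves leads and leading coefficients. The uniqueness in Lemma~\ref{lem:bar} now gives
\begin{equation}\label{eq:close}
\sigma_*=\sigma_0\qquad\text{and}\qquad\tau_*=\tau_0.
\end{equation}
So the involutions form a $\rho$-graded normal ruling. This is the forward implication of Theorem~\ref{thm:main}, and the second equality yields its last statement.

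\begin{prop}
If $\rho$ is even, then $\epsilon(t_1\cdots t_s)=(-1)^s$.
\end{prop}

\begin{proof}
Suppose the ruling has $S$ switches and the front has $R$ right cusps. Replace each switch by two horizontal strands. By \eqref{eq:parity} this smoothing respects orientations (compare \cite{K2}), so each replacement changes the number of components by $\pm1$.

In the smoothed front, paired strands have opposite orientations, never cross, and stay paired until they meet at a cusp. So there are $R$ components with cusps, each made of an upper and a lower path from one left cusp to one right cusp. Every other component runs in a single direction and is paired with a component running in the other direction, so these are even in number. Hence $s\equiv S+R\pmod2$.

Now multiply the factors in Lemma~\ref{lem:step}. The two cusps of a smoothed component share their upper path, so together they contribute $\eta\cdot(-\eta)=-1$. Therefore
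\[
\tau_*=(-1)^{S+R}\,\epsilon(t_1\cdots t_s)\,\tau_0=(-1)^s\,\epsilon(t_1\cdots t_s)\,\tau_0,
\]
and \eqref{eq:close} finishes the proof.
\end{proof}

\section{Ruling to Augmentation}\label{sec:rulingToAug}

Fix a $\rho$-graded normal ruling, with involution $\sigma_0$ at $x=0$. By Lemma~\ref{lem:base}, we may choose the base points. Put one on the upper strand just before each right cusp, and one on every strand just before $L_*$. Each component receives at least one.

For each handle, define $\epsilon$ on the $c^p_{ij}$ by
\[
K^0=\sum_{i<\sigma_0(i)}E_{i,\sigma_0(i)},\qquad K^1=-(K^0)^T,\qquad K^p=0\quad(p\geq2).
\]
Then $(K^0)^2=(K^1)^2=0$ and $K^0K^1+K^1K^0=-I$, so \eqref{eq:internal} holds. The generators with nonzero values have degree $0$, because $m(i)=m(\sigma_0(i))+1$ for $i<\sigma_0(i)$. On $L_0$, the $e_i$ themselves form a normal basis with involution $\sigma_0$.

We choose the remaining values from left to right, using Lemma~\ref{lem:step} to maintain a normal basis whose involution is that of the ruling. Later choices do not affect the matrices of earlier lines. No choice is needed at a left cusp.

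At a crossing $q$, we have $\sigma(\ell)\neq\ell+1$, so $\epsilon(\partial q)=0$ by \eqref{eq:adjacent} and Proposition~\ref{prop:local}. With $a_0$ as in Lemma~\ref{lem:step}, set
\[
\epsilon(q)=\begin{cases}a_0+1&\text{if $q$ is a switch,}\\ a_0&\text{otherwise.}\end{cases}
\]
The next involution is then the one prescribed by the ruling. The value is graded: switches have degree $0$, and $a_0=0$ at a crossing of nonzero degree since $v_\ell$ is homogeneous.

At a right cusp $q$, we have $\sigma(\ell)=\ell+1$, so $M_{\ell,\ell+1}\neq0$. Choose the value of the preceding base point to rescale this entry to $-\eta$, and set $\epsilon(q)=0$. Then $\epsilon(\partial q)=0$ by Proposition~\ref{prop:local}.

Finally, choose the values of the last base points so that every $\lambda_i$ on $L_*$ equals $1$. The involution there is $\sigma_0$, which preserves each handle. So the $v_i$ of handle $h$ project to a basis of the subquotient $W_h/W_{h+1}$ of \S\ref{sec:augToRuling} in which $d$ has matrix $K^0$. This basis has the form $\sum_jU_{ij}e_j$ with $U$ graded unitriangular, and hence $UM_hU^{-1}=K^0$. Proposition~\ref{prop:twist} provides graded values $\epsilon(b_{ij})$ that realize $U$, and shows that all $\epsilon(\partial b_{ij})$ vanish.

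Thus $\epsilon$ is a $\rho$-graded augmentation, and Theorem~\ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{ABK} B. H. An, Y. Bae, and T. K\'alm\'an, \emph{Ruling invariants for Legendrian graphs}, arXiv:1911.08668.

\bibitem{ABS} B. H. An, Y. Bae, and T. Su, \emph{Augmentations and ruling polynomials for Legendrian graphs}, arXiv:1911.11563.

\bibitem{Ba} S. A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{Ch} Yu. Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. \textbf{150} (2002), 441--483.

\bibitem{CP} Yu. Chekanov and P. Pushkar, \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys \textbf{60} (2005), 95--149.

\bibitem{EN} T. Ekholm and L. Ng, \emph{Legendrian contact homology in the boundary of a subcritical Weinstein 4-manifold}, J. Differential Geom. \textbf{101} (2015), 67--157.

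\bibitem{El} Ya. Eliashberg, \emph{Invariants in contact topology}, Doc. Math., Extra Vol. ICM II (1998), 327--338.

\bibitem{ENS} J. Etnyre, L. Ng, and J. Sabloff, \emph{Invariants of Legendrian knots and coherent orientations}, J. Symplectic Geom. \textbf{1} (2002), 321--367.

\bibitem{Fu} D. Fuchs, \emph{Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations}, J. Geom. Phys. \textbf{47} (2003), 43--65.

\bibitem{FI} D. Fuchs and T. Ishkhanov, \emph{Invariants of Legendrian knots and decompositions of front diagrams}, Mosc. Math. J. \textbf{4} (2004), 707--717.

\bibitem{Go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

\bibitem{He} M. B. Henry, \emph{Connections between Floer-type invariants and Morse-type invariants of Legendrian knots}, Pacific J. Math. \textbf{249} (2011), no. 1.

\bibitem{HR} M. B. Henry and D. Rutherford, \emph{Ruling polynomials and augmentations over finite fields}, J. Topol. \textbf{8} (2015), 1--37.

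\bibitem{K1} T. K\'alm\'an, \emph{Braid-positive Legendrian links}, arXiv:math/0608457.

\bibitem{K2} T. K\'alm\'an, \emph{Rulings of Legendrian knots as spanning surfaces}, Pacific J. Math. \textbf{237} (2008), no. 2.

\bibitem{LR} M. Lavrov and D. Rutherford, \emph{Generalized normal rulings and invariants of Legendrian solid torus links}, Pacific J. Math. \textbf{258} (2012), 393--420.

\bibitem{L1} C. Leverson, \emph{Augmentations and rulings of Legendrian knots}, J. Symplectic Geom. \textbf{14} (2016), 1089--1143.

\bibitem{L2} C. Leverson, \emph{Augmentations and rulings of Legendrian links in $\#^k(S^1\times S^2)$}, Pacific J. Math. \textbf{288} (2017), 381--423; arXiv:1510.06071.

\bibitem{Ng} L. Ng, \emph{Computable Legendrian invariants}, Topology \textbf{42} (2003), 55--82.

\bibitem{NR} L. Ng and D. Rutherford, \emph{Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol. \textbf{13} (2013), 3047--3097.

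\bibitem{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek, and E. Zaslow, \emph{Augmentations are sheaves}, arXiv:1502.04939.

\bibitem{PT} P. Pushkar and M. Tyomkin, \emph{Enhanced Bruhat decomposition and Morse theory}, arXiv:2012.05307.

\bibitem{Sa} J. Sabloff, \emph{Augmentations and rulings of Legendrian knots}, Int. Math. Res. Not. (2005), no. 19, 1157--1180.

\bibitem{Si} S. Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol. \textbf{4} (2011), 73--104.

\bibitem{Su} T. Su, \emph{Ruling polynomials and augmentations for Legendrian tangles}, arXiv:1707.04948.

\end{thebibliography}
\end{document}
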